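\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Us}{\mathcal U}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Identification Frontier of Multi-Arm RCTs with Noncompliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which local average treatment effects a multi-arm experiment can identify when subjects may leave their assigned arm. \citet{kaji} shows that conventional randomization identifies none under maximal collections of monotone compliance types, and recovers some by assuming that deviations lead to a stated favorite. We replace the impossibility result with a necessary and sufficient condition, extend it to every design that conditions assignment on reports, and obtain identification without that assumption. Under rational choice with positive deviation costs, any identified comparison of two arms is confined to compliers who value those two assignments most. Letting each subject name two arms attains this bound on all margins at once, up to ties. We also find the bound under further restrictions on choice and under payments tied to treatment receipt, and the exact number of strictly stable types needed to defeat conventional randomization.
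\end{abstract}

\section{Introduction}\label{sec:intro}

A randomized controlled trial (RCT) with several arms is meant to tell us how each treatment compares with each other. When subjects can switch arms, it may deliver none of these comparisons. With two arms and no defiers, the Wald ratio identifies a local average treatment effect (LATE) \citep{ia}. With three, a change of assignment can push some subjects across one treatment margin and others across another.

\citet[Theorem~2]{kaji} shows how serious the problem is. Take a collection of ordered monotone, strictly stable compliance types that is maximal subject to unordered monotonicity. If these types are allowed and there are \(K\ge3\) arms, a conventional RCT identifies no nontrivial effect of one arm against another for any group. That paper then randomizes conditional on a reported favorite arm. Identification returns if every deviation leads to the favorite, an assumption that must be enforced by the administrator or justified by restrictions on switching costs. These results leave open where the boundary between impossibility and possibility lies.

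Our first question is what a given experiment identifies. Theorem~\ref{thm:main} answers it for a range of compliance models that includes every model covered by Kaji's theorem, and for experiments with or without a pre-assignment report. The identified effects between arms \(t\) and \(s\) are exactly the averages of Wald ratios over reports that leave only two possibilities: changing the assignment from \(s\) to \(t\) changes the treatment from \(s\) to \(t\), or it does not change the treatment. Maximality is not needed. Where Kaji's collections have \(K^2-K+1\) types, \(\lceil K/2\rceil+1\) types obeying the same three restrictions already defeat a conventional RCT when \(K\ge7\), and no fewer do.

Our second question is what the best experiment identifies. We work in Kaji's choice model and allow any message space, any assignment lotteries, and any payments that do not depend on the treatment received. Such a design learns about a subject only through the value she places on each \emph{assignment}, which includes the option to switch afterward. Theorem~\ref{thm:frontier} gives the resulting frontier, the set of subjects whom an identified effect can include. With unrestricted costs, the frontier for \(t\) against \(s\) consists of the compliers whose two most valuable assignments are \(t\) and \(s\). Imposing stability or strict stability does not enlarge it.

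Our third question is whether a practical design reaches the frontier. One does: ask each subject to name two arms, and raise the probability of both. Every deviation leads to an arm of higher assignment value, so a subject assigned to one of her two best assignments can only move to the other. Each reported pair therefore forms a two-arm trial without defiers. The design needs no payments, no reassignment, and no assumption about the direction of deviations beyond the choice model. We complete the analysis by finding the frontier when payments up to a given cap may depend on receipt.

This paper builds most directly on \citet{kaji}, from which we take the setting, the choice model, and several arguments identified below. The row-space criterion behind our first lemma is due to \citet{goff}, with related general results by \citet{nps}. \citet{klm} obtain margin-specific effects by conditioning on rankings from an admissions system. Those papers take the information about subjects as given, whereas we optimize over what can be elicited.

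A second line of work uses subjects' preferences in the design. \citet{cps} introduce the search for a most informative experimental mechanism, and \citet{kido} elicits preferences between two treatments with tilted lotteries. Randomizing within a set of arms that the patient accepts is the equipoise-stratified design of \citet{lavori}. Our pair design is a version of that idea, and what we add is its identification guarantee under strategic reports and later switching, together with its optimality. Stated expectations have been used to measure selection by \citet{bclt}, and stated compliance has been used to screen subjects \citep{screening}. Our forecast payment gives an incentive for reports of this kind.

We study point identification with unrestricted real outcomes. We do not consider designs that close off arms or change deviation costs by means other than payments. Our positive results assume that subjects know their benefits and costs when they report.

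Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:models} describes the compliance models. Section~\ref{sec:given} treats a given experiment, Section~\ref{sec:choice} derives the frontier, and Section~\ref{sec:design} presents the designs. Proofs are collected in the appendices.

\section{Multi-arm experiments with reports}\label{sec:setup}

Let \(\K=\{1,\ldots,K\}\), with \(K\ge3\). A subject has pre-assignment characteristics \(X\in\mathcal X\) and potential outcomes \(\mathbf Y=(Y_1,\ldots,Y_K)\). Characteristics \(x\) determine a \emph{compliance function}, or type, \(R_x:\K\to\K\) and a report \(m_x\in\mathcal M\). We write \(R=R_X\) and \(M=m_X\). Both \(\mathcal X\) and \(\mathcal M\) are standard Borel spaces, and these maps are measurable. The researcher observes the report \(M\), the assignment \(Z\), the treatment \(D\), and the outcome \(Y\).

\begin{assumption}[No interference and exclusion]\label{ass:outcomes}
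\(D=R(Z)\) and \(Y=Y_D\).
\end{assumption}

\begin{assumption}[Randomization given the report]\label{ass:random}
\(P(Z=z\mid X,\mathbf Y)=q_z(M)\) for known lotteries \(q(m)\) on \(\K\).
\end{assumption}

Both assumptions are maintained below. A \emph{conventional} RCT has a single report and gives every arm positive probability. For each report that can be sent, the types compatible with it form the family
\[
\Rs_m=\{R_x:x\in\mathcal X,\ m_x=m\}.
\]

\subsection{Groups and margin-specific effects}

A \emph{population} is any law \(P\) of \((X,\mathbf Y)\) on \(\mathcal X\times\mathbb R^K\) with integrable outcomes. We describe a group by a weight, which covers both conditioning on an event and reweighting. The weight may depend on potential outcomes.

\begin{definition}[Margin-specific effect]
For arms \(t\ne s\) and a measurable \(w:\mathcal X\times\mathbb R^K\to[0,\infty)\), let
\[
\tau_w(t,s)=\frac{\E[w(X,\mathbf Y)(Y_t-Y_s)]}{\E[w(X,\mathbf Y)]}.
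\]
It is defined when \(0<\E w<\infty\) and \(\E[w(|Y_t|+|Y_s|)]<\infty\).
\end{definition}

Among the populations in which it is defined, the effect is \emph{nontrivial} if it is not constant, and \emph{identified} if it depends only on the law of the data. Our leading groups consist of \emph{compliers} for the pair, whose indicator is
\[
\kappa_{ts}(R)=\ind{R(t)=t,\ R(s)=s}.
\]

\section{Restrictions on compliance}\label{sec:models}

We use the terminology of \citet{kaji}. Write \(I\) for the identity. A type is \emph{ordered monotone} if it is nondecreasing \citep{ai}, and \emph{stable} if \(R\circ R=R\). It is \emph{strictly stable} if all its deviations have the same destination \citep{bht}. A strictly stable type is thus a collapse \(R_{d,A}\), which sends a set \(A\ni d\) to \(d\) and fixes the other arms. A family is \emph{unordered monotone} if, for each \(d\), the sets \(R^{-1}(d)\) are nested across its members \citep{hp}.

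The following property lets us treat these restrictions together. Say that a family \emph{allows the move} \(z\to d\) if some member has \(R(z)=d\ne z\).

\begin{definition}[Rich family]
A family is \emph{rich} if it contains \(I\) and, for every move \(z\to d\) that it allows, has two members that differ only at \(z\), one sending \(z\) to \(d\) and the other fixing \(z\).
\end{definition}

A union of rich families is rich, a fact that will carry our results from one experiment to all designs.

For examples, choose for each arm \(d\) an ordering \(\sigma_d\) of \(\K\) that starts with \(d\). Let \(\Ss_\sigma\) consist of the \(K^2-K+1\) collapses \(R_{d,A}\) with \(A\) a nonempty initial segment of \(\sigma_d\). \emph{Every family containing \(\Ss_\sigma\) is rich.} Indeed, the segments of \(\sigma_d\) that stop at \(z\) and just before \(z\) supply the two members for the move \(z\to d\).

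The maximal collections in Kaji's theorem are the families \(\Ss_\sigma\) whose segments are all intervals \citep[proof of Lemma~1]{kaji}. The ordered monotone, stable, and strictly stable classes contain them. Next let \(\Us_\sigma\supseteq\Ss_\sigma\) consist of all types for which each \(R^{-1}(d)\) is a possibly empty initial segment of \(\sigma_d\). It is unordered monotone. Any unordered monotone family containing \(I\) lies in some \(\Us_\sigma\), since its nonempty sets \(R^{-1}(d)\) form a chain starting at \(\{d\}\). Hence every maximal such family is rich.

\section{Identification in a given experiment}\label{sec:given}

\subsection{Aligning the two treatments}

We begin with a criterion that needs no restriction on compliance.

\begin{lemma}[Alignment]\label{lem:align}
A nontrivial effect \(\tau_w(t,s)\) is identified if and only if \(w\) does not depend on outcomes and, for each report \(m\), there are \(b,c\in\mathbb R^K\) that vanish wherever \(q(m)\) does and satisfy
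\begin{equation}\label{eq:align}
w(x)=\sum_{z:R_x(z)=t}b_z=\sum_{z:R_x(z)=s}c_z
\qquad\text{whenever }m_x=m.
\end{equation}
\end{lemma}

For groups defined by compliance type, this is the criterion of \citet{goff}, applied at each report. The proof separates the numerator of \(\tau_w\) from its denominator by the mixture argument of \citet[Appendix~A]{kaji}. The additional step shows that a weight depending on outcomes never gives an identified nontrivial effect, even under perfect compliance.

\subsection{The identified effects}

Say that \(R\) \emph{breaks} the pair \(\{t,s\}\) if \(R(t)\ne R(s)\) and \(\kappa_{ts}(R)=0\). Such a subject responds to the change of assignment, but not as a complier. Call a report \(m\) \emph{clean} for \(\{t,s\}\) if \(q_t(m)q_s(m)>0\) and no member of \(\Rs_m\) breaks the pair. At a clean report, put
\begin{align*}
\Delta_Y(m)&=\E[Y\mid M=m,Z=t]-\E[Y\mid M=m,Z=s],\\
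\Delta_D(m)&=P(D=t\mid M=m,Z=t)-P(D=t\mid M=m,Z=s).
\end{align*}

\begin{theorem}[Exact identification criterion]\label{thm:main}
Suppose each \(\Rs_m\) is either rich or a family of strictly stable types containing \(I\). A nontrivial effect \(\tau_w(t,s)\) is identified if and only if
\[
w(x,y)=h(m_x)\,\kappa_{ts}(R_x)\qquad\text{for all }x,y,
\]
for some \(h\ge0\) that vanishes at every report that is not clean for \(\{t,s\}\). In that case,
\begin{equation}\label{eq:wald}
\tau_w(t,s)=\frac{\E[h(M)\Delta_Y(M)]}{\E[h(M)\Delta_D(M)]}.
\end{equation}
\end{theorem}

Sufficiency is the argument of \citet{ia}. The content of the theorem is that nothing else is identified, however the other \(K-2\) arms are used. In a rich family, each deviation can be switched on and off separately, so \eqref{eq:align} must balance one assignment at a time. Only the assignments \(t\) and \(s\) can then contribute.

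For a conventional RCT, the theorem says that a margin has an identified nontrivial effect exactly when no allowed type breaks it. Each \(\Ss_\sigma\) breaks every pair: choose a third arm \(d\) and collapse the shortest initial segment of \(\sigma_d\) that meets the pair. Since every larger family is rich, we recover Kaji's impossibility theorem for groups formed by conditioning or reweighting, without using an order on the arms.\footnote{\citet{kaji} also treats signed combinations of effects and groups specified as a fixed distribution over subjects. We do not revisit those variants.} The theorem covers the familiar positive cases too. Under one-sided noncompliance, for instance, no type breaks a pair that includes the control.

\subsection{How few types suffice for impossibility}

One breaking type is enough to lose a margin, and a single type can break many margins. Let \(n_K\) be the least positive integer \(n\) with \(2^n-n\ge K\).

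\begin{proposition}[Smallest obstructions]\label{prop:count}
Consider a conventional RCT whose allowed types are strictly stable and include \(I\). If no nontrivial margin-specific effect is identified, there are at least \(1+n_K\) allowed types. If the types are also ordered monotone, there are at least \(1+\max\{n_K,\lceil K/2\rceil\}\). For every \(K\ge3\), each bound is attained by an unordered monotone family.
\end{proposition}

With five arms, for example, the identity and the three types
\begin{equation}\label{eq:five}
(1,1,1,4,5),\qquad(1,3,3,3,5),\qquad(1,2,4,4,4)
\end{equation}
break all ten pairs, where the \(z\)th entry is \(R(z)\). The maximal collections have \(21\) types. By Theorem~\ref{thm:main}, the impossibility persists when any further strictly stable types are allowed.

\section{Choice-theoretic limits of design}\label{sec:choice}

We now let subjects choose their reports. In the model of \citet{kaji}, a subject has benefits \(B_d\) and deviation costs \(C_{zd}\), and
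\begin{equation}\label{eq:choice}
R(z)\in\argmax_{d\in\K}\{B_d-C_{zd}\},\qquad C_{zd}>C_{zz}=0\quad(d\ne z).
\end{equation}
Ties are broken arbitrarily, and no relation between benefits and outcomes is imposed. We call \((B,C,R)\) a \emph{profile}. The value of being assigned to \(z\) is
\[
V_z=\max_{d\in\K}\{B_d-C_{zd}\}.
\]

\subsection{What assignment values reveal}

Deviations raise benefits, as Kaji observes. They also raise assignment values, and this is the only link between values and compliance.

\begin{lemma}[Ascent]\label{lem:ascent}
A vector \(v\in\mathbb R^K\) and a type \(R\) arise from a common profile, with \(V=v\), if and only if \(R\) \emph{ascends} \(v\), meaning that
\[
R(z)\ne z\quad\Longrightarrow\quad v_{R(z)}>v_z.
\]
Such a pair can always be generated with unique maximizers in \eqref{eq:choice}.
\end{lemma}

A \emph{model} is a set of permitted profiles. Let \(\Rs(v)\) be the family of types occurring in its profiles with \(V=v\). We call the model \emph{regular} if every \(\Rs(v)\) is rich and the moves that \(\Rs(v)\) allows depend only on the weak order of the coordinates of \(v\).

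\begin{proposition}[Regular models]\label{prop:models}
Every model in Table~\ref{tab:moves} is regular, and \(\Rs(v)\) allows exactly the moves listed there.
\end{proposition}

\begin{table}[t]
\centering
\caption{Moves compatible with assignment values \(v\).}\label{tab:moves}
\small
\begin{tabular}{p{0.38\textwidth}p{0.53\textwidth}}
\toprule
Restriction added to \eqref{eq:choice} & Condition for the move \(z\to d\)\\
\midrule
1. None, stability, or strict stability & \(v_d>v_z\)\\[3pt]
2. Ordered monotonicity & \(v_d>v_z\) and \(\max_{j\ge d}v_j>\max_{z\le j<d}v_j\) when \(d>z\), and symmetrically when \(d<z\)\\[3pt]
3. \(R\in\Ss_\sigma\), or \(R\in\Us_\sigma\) & \(v_d>v_j\) for every \(j\ne d\) that appears in \(\sigma_d\) no later than \(z\)\\[3pt]
4. \(C_{zd}=C_d\) for all \(z\ne d\) & \(v_z=\min_jv_j<v_d\)\\[3pt]
5. \(C\) strictly submodular & \(v\) rises strictly at each unit step from \(z\) to \(d\)\\
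\bottomrule
\end{tabular}
\par\smallskip
\begin{minipage}{0.95\textwidth}\footnotesize
\emph{Notes:} Rows 4 and 5 are the cost restrictions that \citet{kaji} uses to represent stable and ordered monotone compliance. Strict submodularity means \(C_{zd}+C_{z'd'}<C_{zd'}+C_{z'd}\) for \(z<z'\) and \(d<d'\).
\end{minipage}
\end{table}

\subsection{The frontier}

An \emph{assignment design} consists of a report space \(\mathcal M\), lotteries \(q(m)\), and expected payments \(p(m)\). Payments may depend on the report and the assignment, but not on receipt. A subject may send any report that maximizes
\[
q(m)\cdot V+p(m),
\]
and we assume that a maximizer exists. Her characteristics include her profile and her report. Consequently,
\begin{equation}\label{eq:union}
\Rs_m=\bigcup_{v:\ m\text{ is optimal at }v}\Rs(v).
\end{equation}
In a regular model this is a union of rich families. Theorem~\ref{thm:main} therefore lists the effects identified by each assignment design.

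Call \(\{t,s\}\) \emph{closed at \(v\)} if \(\Rs(v)\) allows no move from \(t\) or \(s\) to a third arm. The \emph{frontier} \(F_{ts}\) is the set of subjects for whom \(\kappa_{ts}(R)=1\) and \(\{t,s\}\) is closed at \(V\).

\begin{theorem}[Identification frontier]\label{thm:frontier}
Fix a regular model.
\begin{enumerate}
\item[(i)] Under every assignment design, every identified nontrivial effect \(\tau_w(t,s)\) has \(w=0\) outside \(F_{ts}\).
\item[(ii)] One assignment design without payments identifies, simultaneously for all pairs, the average effect for a subset of \(F_{ts}\) that includes every member whose vector \(V\) is not constant.
\end{enumerate}
\end{theorem}

Part (i) uses only that the available reports depend on a subject through \(V\). It would continue to hold if the researcher observed \(V\) itself. It also covers procedures with several rounds, since we may regard a subject's complete plan of answers as her report, which only adds to the data. Part (ii) offers a sphere of lotteries, in the manner of the spherical scoring rule \citep{gr}.

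Table~\ref{tab:moves} makes the frontier explicit. In row 1,
\begin{equation}\label{eq:toptwo}
F_{ts}=\Big\{R(t)=t,\ R(s)=s,\ \min(V_t,V_s)\ge\max_{d\notin\{t,s\}}V_d\Big\}.
\end{equation}
A subject with distinct assignment values can thus contribute to at most one margin, even if she complies with every arm. Restrictions on costs can enlarge the frontier considerably. In row 4, it contains everyone for whom neither \(t\) nor \(s\) is a least valuable assignment. In row 5, it contains everyone for whom both are local maxima of \(V\).

\section{Designs that reach the frontier}\label{sec:design}

\subsection{The pair design}

Fix a baseline lottery \(a\) and \(0<\lambda\le1\). The \emph{pair design} has three steps.
\begin{enumerate}
\item Announce the assignment rule, and ask each subject to name an unordered pair \(M=\{t,s\}\) of distinct arms.
\item Assign her according to
\[
q_z(\{t,s\})=(1-\lambda)a_z+\frac\lambda2\ind{z\in\{t,s\}}.
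\]
\item Record \((M,Z,D,Y)\), without intervening in her choice of treatment.
\end{enumerate}
At \(\lambda=1\), the subject simply chooses which two-arm trial to enter.

\begin{theorem}[Validity and optimality of the pair design]\label{thm:pair}
Suppose subjects follow \eqref{eq:choice} and report optimally, with arbitrary tie-breaking at both stages.
\begin{enumerate}
\item[(i)] Every report \(\{t,s\}\) is clean for that pair. Whenever the conditioning event has positive probability,
\[
\E[Y_t-Y_s\mid M=\{t,s\},\ R(t)=t,\ R(s)=s]
=\frac{\Delta_Y(\{t,s\})}{\Delta_D(\{t,s\})}.
\]
\item[(ii)] In each model of row 1, this group lies in \(F_{ts}\) and includes every member for whom the inequality in \eqref{eq:toptwo} is strict.
\item[(iii)] In each model of row 1, suppose an assignment design identifies, on every margin, a nontrivial effect that gives positive weight to some subject with distinct assignment values. Then it has at least \(\binom K2\) reports, the number used by the pair design.
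\end{enumerate}
\end{theorem}

Part (i) may seem to conflict with \citet[Proposition~8(ii)]{kaji}, by which no lottery strictly elicits the benefit ranking below the favorite. There is no conflict, because the pair design elicits the two best assignments. Suppose \(B=(10,6,5)\), \(C_{31}=1\), and all other deviations cost \(10\). Then \(V=(10,6,9)\), so the subject names \(\{1,3\}\) although her second-best treatment is arm 2. She takes arm 1 under both named assignments and cancels from the Wald ratio.

Reporting the favorite alone is insufficient in rows 1 and 4. Under Kaji's lottery, the report \(f\) is optimal at every \(v\) maximized at \(f\). Any pair contains an arm \(s\ne f\), and some such \(v\) has its unique minimum at \(s\). The pair is not closed at that \(v\), so no report is clean. Without its assumption on the direction of deviations, that design identifies no nontrivial margin-specific effect in these models.

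\subsection{Payments tied to receipt}\label{sec:pay}

The frontier moves when payments may depend on the treatment taken. A \emph{receipt design with cap} \(\bar u>0\) collects a report and then makes a recorded random draw, whose law may depend on the report. The report and the draw determine an assignment \(z\) and payments \(u\in[0,\bar u]^K\). The subject takes an arm maximizing \(B_d-C_{zd}+u_d\), and she reports so as to maximize her expected payoff. We assume that payments affect outcomes only through treatment. Let
\[
\delta_d=\min_{z\in\K}\{V_z-(B_d-C_{zd})\}
\]
be the least payment that makes \(d\) optimal under some assignment.

\begin{theorem}[Frontier with capped payments]\label{thm:pay}
Fix any \(\bar u>0\).
\begin{enumerate}
\item[(i)] Ask for a forecast \(f:\K\to\K\), assign every arm with a fixed positive probability, and pay \(\bar u\) if \(D=f(Z)\). If the maximizers in \eqref{eq:choice} are unique, then \(f=R\) and \(D=R(Z)\). The average effect of \(t\) against \(s\) is identified for every set of types that take both arms.
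\item[(ii)] Under every receipt design with cap \(\bar u\), every identified nontrivial effect \(\tau_w(t,s)\) has \(w=0\) wherever \(\max(\delta_t,\delta_s)>\bar u\).
\item[(iii)] One receipt design with cap \(\bar u\) identifies \(\E[Y_t-Y_s\mid\max(\delta_t,\delta_s)<\bar u]\) for all pairs.
\end{enumerate}
\end{theorem}

The frontier is thus discontinuous at a cap of zero. Any positive payment for keeping to a forecast reaches all compliers, whereas unlimited payments tied to assignment reach only those in \eqref{eq:toptwo} when costs are unrestricted.

Part (i) also recovers the estimand of \citet[Theorem~7]{kaji} without compliance to stated preference. Add a report \(S\) of the favorite and tilt the lottery toward it as in that paper. The forecast raises every assignment value by the same \(\bar u\), so a unique favorite is still reported. Since \(R\) is observed and \(R(S)=S\), the effect \(\E[Y_d-Y_z\mid S=d,R(z)=z]\) is a difference of observed means.

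\subsection{Feasibility}

Our designs ask more foresight of subjects than a report of the favorite does, because assignment values involve costs as well as benefits. Some foresight is necessary. If every type could send every report, each \(\Rs_m\) would be the whole allowed class, and Theorem~\ref{thm:main} would rule out identification under any class containing an \(\Ss_\sigma\).

Occasional mistakes do limited harm to the pair design. Suppose outcomes lie in \([0,1]\) and a fraction \(\eta\) of those naming \(\{t,s\}\) break that pair. Let \(\pi>0\) be the share of compliers among those naming it, and \(\tau\) their average effect. Then \(|\Delta_Y-\pi\tau|\le\eta\) and \(|\Delta_D-\pi|\le\eta\). When \(\Delta_D>0\), it follows that
\[
\left|\frac{\Delta_Y}{\Delta_D}-\tau\right|\le\frac{2\eta}{\Delta_D}.
\]
The design also has a direct testable implication: \(D\in M\) whenever \(Z\in M\).

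\section{Conclusion}

The failure of conventional multi-arm randomization is one case of an exact criterion. In the models studied here, a margin-specific effect is identified only where the report reduces the comparison to a binary experiment without defiers. Rational choice guarantees this reduction for a subject's two most valuable assignments, and a lottery can elicit that pair. With unrestricted costs, no design based on assignment alone does better, apart from ties. Reaching other subjects requires a further restriction on choice or an intervention in the choice of treatment, for which an arbitrarily small forecast payment suffices.

\appendix

\section{Identification in a given experiment}\label{app:given}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
For sufficiency, condition on \(M=m\). Randomization and \eqref{eq:align} give, for almost every \(m\),
\[
\E[wY_t\mid M=m]=\sum_{z:q_z(m)>0}b_z\,\E[Y\ind{D=t}\mid M=m,Z=z].
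\]
The same identity holds with \(1\) in place of the outcome, and with \((s,c)\) in place of \((t,b)\). The data therefore determine the conditional numerator and denominator of \(\tau_w\). Integrating over \(M\) proves identification.

For necessity, suppose \(\tau_w\) is identified and nontrivial. Write \(N(P)=\E_P[w(Y_t-Y_s)]\) and \(W(P)=\E_P[w]\).

\emph{Step 1 (numerator and denominator).} This step follows \citet[Appendix~A, Step~5]{kaji}. Let \(P,P'\) be finitely supported populations with the same data law, and let \(Q\) be a population in which \(\tau_w\) is defined. For \(0<\epsilon<1\), the effect is defined in \(P_\epsilon=(1-\epsilon)Q+\epsilon P\) and in the analogous \(P'_\epsilon\). These mixtures have the same data law, and
\[
\frac{\tau_w(P_\epsilon)-\tau_w(Q)}{\epsilon}
=\frac{N(P)-\tau_w(Q)W(P)}{W(P_\epsilon)}.
\]
Equating this with its counterpart for \(P'\) and letting \(\epsilon\downarrow0\) gives
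\[
N(P)-N(P')=\tau_w(Q)\,[W(P)-W(P')].
\]
As \(\tau_w(Q)\) takes at least two values, \(N(P)=N(P')\) and \(W(P)=W(P')\).

\emph{Step 2 (the weight is free of outcomes).} Fix \(x\), and put \(g(y)=w(x,y)\) and \(\phi(y)=g(y)(y_t-y_s)\). Take the uniform law on two points \((x,y)\) and \((x,y')\). Exchanging one coordinate between \(y\) and \(y'\) preserves the marginal law of every potential outcome, and hence the data law. By Step 1, the increment of \(g\) from changing one coordinate does not depend on the other coordinates. The same is true of \(\phi\).

If changing a coordinate \(d\notin\{t,s\}\) adds \(\gamma\) to \(g\), it adds \(\gamma(y_t-y_s)\) to \(\phi\). Thus \(\gamma=0\), and we may write \(g=g(y_t,y_s)\). Now change \(y_t\) from \(0\) to \(1\) at \(y_s=r\). The increment \(\gamma=g(1,r)-g(0,r)\) is constant in \(r\), and so is the increment of \(\phi\), which equals \(g(0,r)+\gamma(1-r)\). Hence \(g(0,r)\) is affine in \(r\). Being nonnegative on \(\mathbb R\), it is constant. Increments in \(y_s\) do not depend on \(y_t\), so \(g\) is free of \(y_s\). By symmetry it is free of \(y_t\).

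\emph{Step 3 (row spaces).} Fix \(m\). Two point masses with report \(m\), the same type, and zero outcomes have the same data law. By Step 1, \(w(x)=\omega(R_x)\) on this report for some \(\omega\in\mathbb R^{\Rs_m}\). Let \(\Gamma\) have entries \(\ind{R(z)=t}\), with rows indexed by the \(z\) with \(q_z(m)>0\) and columns by \(R\in\Rs_m\). Take \(\xi\in\ker\Gamma\).

Consider a population that is uniform over one representative of each type in \(\Rs_m\), all reporting \(m\). Set every outcome other than \(Y_t\) to zero. For type \(R\), let \(Y_t\) be Bernoulli with mean \(1/2+\epsilon\xi_R\), for small \(\epsilon\). The data law does not depend on \(\epsilon\), because \(\Gamma\xi=0\), while \(N\) has slope \(\omega\cdot\xi/|\Rs_m|\). Step 1 gives \(\omega\cdot\xi=0\). Therefore \(\omega\) lies in the row space of \(\Gamma\), which supplies \(b\). The same argument for \(s\) supplies \(c\).
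\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(R\) does not break \(\{t,s\}\), then either \(\kappa_{ts}(R)=1\) or \(R(t)=R(s)\). In both cases,
\[
Y_{R(t)}-Y_{R(s)}=\kappa_{ts}(R)(Y_t-Y_s),\qquad
\ind{R(t)=t}-\ind{R(s)=t}=\kappa_{ts}(R).
\]
Taking expectations at each clean report proves sufficiency and \eqref{eq:wald}.

For necessity, fix \(m\) and take \(b,c\) from Lemma~\ref{lem:align}. Write \(\omega(R)\ge0\) for the common value in \eqref{eq:align}. The identity gives \(b_t=c_s=\omega(I)\), which we call \(\alpha\). If \(\alpha>0\), both \(q_t(m)\) and \(q_s(m)\) are positive. We show that \(\omega=\alpha\kappa_{ts}\), and that no member of \(\Rs_m\) breaks the pair if \(\alpha>0\). Setting \(h(m)=\alpha\) then completes the proof.

\emph{Rich families.} Define \(f_z(d)=b_z\ind{d=t}-c_z\ind{d=s}\). Alignment says that \(\sum_zf_z(R(z))=0\) for every \(R\in\Rs_m\). For an allowed move \(z\to d\), subtract these equations for the two members that differ only at \(z\). This gives \(f_z(d)=f_z(z)\). Hence, for all \(R\in\Rs_m\),
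\begin{equation}\label{eq:each}
f_z(R(z))=f_z(z)=\alpha\big(\ind{z=t}-\ind{z=s}\big).
\end{equation}
When \(R(z)=t\), the left side is \(b_z\). Summing over those \(z\) yields
\[
\omega(R)=\alpha\big(\ind{R(t)=t}-\ind{R(s)=t}\big).
\]
If \(\alpha=0\), we are done. If \(\alpha>0\), then \eqref{eq:each} forces \(R(t),R(s)\in\{t,s\}\), since \(f_z\) vanishes off the pair. The case \((R(t),R(s))=(s,t)\) would give \(\omega(R)=-\alpha\) and is excluded. The other three cases do not break the pair and give \(\omega=\alpha\kappa_{ts}\).

\emph{Strictly stable families.} Let \(R=R_{d,A}\). If \(d=t\), then \(R(t)=t\), \(R(s)\in\{s,t\}\), and \(R^{-1}(s)\subseteq\{s\}\). Thus \(R\) does not break the pair, and \(\omega(R)=\alpha\ind{R(s)=s}=\alpha\kappa_{ts}(R)\). The case \(d=s\) is symmetric. If \(d\notin\{t,s\}\), alignment reads
\[
\omega(R)=\alpha\ind{t\notin A}=\alpha\ind{s\notin A}.
\]
So again \(\omega(R)=\alpha\kappa_{ts}(R)\). When \(\alpha>0\), the set \(A\) contains both arms or neither, and \(R\) does not break the pair.
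\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Theorem~\ref{thm:main}, identification fails on all margins exactly when every pair is broken. Let the nonidentity types be \(R_{d_j,A_j}\), \(j=1,\ldots,n\). Type \(j\) breaks \(\{t,s\}\) exactly when \(d_j\notin\{t,s\}\) and \(A_j\) \emph{splits} the pair, that is, contains one of its arms but not the other.

\emph{Lower bounds.} We use a subcube count of the kind in \citet{ks}. Associate with arm \(z\) the subcube
\[
H_z=\big\{\xi\in\{0,1\}^n:\ \xi_j=\ind{z\in A_j}\text{ for every }j\text{ with }d_j\ne z\big\}.
\]
A pair is broken exactly when its two subcubes are disjoint. If \(k_z\) of the types have destination \(z\), breaking all pairs requires
\[
2^n\ge\sum_z2^{k_z}\ge\sum_z(1+k_z)=K+n.
\]
Thus \(n\ge n_K\). Under ordered monotonicity each \(A_j\) is an interval. It splits at most two of the \(K\) pairs \(\{1,2\},\ldots,\{K-1,K\},\{K,1\}\), so also \(2n\ge K\).

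Both constructions below use distinct destinations. The sets \(R^{-1}(d)\) are then \(\varnothing\), \(\{d\}\), and at most one larger set containing \(d\), so unordered monotonicity holds.

\emph{Attaining the first bound.} Let \(n=n_K\), so that \(3\le n\le K\). With \(e_j\) the coordinate vectors and indices taken modulo \(n\), the edges \(H_j=\{e_{j+1},e_{j+1}+e_j\}\), \(j=1,\ldots,n\), are disjoint. Give each of the remaining \(K-n\le2^n-2n\) arms its own vertex \(H_z\) outside these edges. Put \(d_j=j\), and let \(A_j\) consist of \(j\) and the other arms whose subcube has \(j\)th coordinate \(1\). These types have the disjoint subcubes just chosen, so they break every pair.

\emph{Attaining the second bound.} Let \(n=\max\{n_K,\lceil K/2\rceil\}\). Deleting an arm that is not a destination preserves strict stability, ordered monotonicity, and the breaking of the remaining pairs. If \(n=3\), then \(3\le K\le5\), and we use \eqref{eq:five}, deleting arms 2 and 5 as needed. If \(n\ge4\), then \(n\le K\le2n\), so it suffices to treat \(2n\) arms.

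Take \(A_j=\{j,\ldots,j+n-1\}\) and \(d_j=j+1\) for \(j=1,\ldots,n\). With the arms placed on a circle, these sets are one half of each of its \(n\) bisections. A pair at circular distance \(k\) is therefore split by exactly \(k\) of them, and at most two of those have their destination in the pair. This settles \(k\ge3\). If \(k=1\), the arm that lies in the splitting interval is an endpoint of it, and so is not its destination. If \(k=2\), failure would require the pair to consist of two destinations \(j+1\) and \(j+3\), with \(A_j\) splitting them. But \(A_j\) contains both, since \(n\ge4\).
\end{proof}

\section{Assignment values and the frontier}\label{app:frontier}

Throughout this appendix, \(L\) denotes a number exceeding \(\max_jv_j-\min_jv_j\).

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
If \(R(z)=d\ne z\), then \(V_z=B_d-C_{zd}<B_d\le V_d\). Conversely, let \(R\) ascend \(v\). Choose \(\epsilon>0\) smaller than every positive difference between coordinates of \(v\). Set \(B_z=v_z-\epsilon\ind{R(z)\ne z}\). When \(R(z)\ne z\), set \(C_{z,R(z)}=B_{R(z)}-v_z\), which is positive. Let all other deviations cost \(L\). Under assignment \(z\), arm \(R(z)\) pays exactly \(v_z\) and every other arm pays less.
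\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
The identity belongs to every \(\Rs(v)\): take \(B=v\), with deviation costs \(L\) in rows 1--4 and \(L(z-d)^2\) in row 5. The listed conditions depend only on the weak order of \(v\). It remains to show that each condition is necessary for its move, and to give the two members required by richness when it holds. In rows 1--3, Lemma~\ref{lem:ascent} says that \(\Rs(v)\) consists of the members of the stated class that ascend \(v\).

\emph{Row 1.} Necessity is ascent. The two members are \(I\) and \(R_{d,\{z,d\}}\).

\emph{Row 2.} By symmetry take \(d>z\). If \(R(z)=d\), every \(j\) with \(z\le j<d\) has \(R(j)\ge d\), so \(v_j<v_{R(j)}\le\max_{k\ge d}v_k\). Ascent also gives \(v_d>v_z\). Conversely, let \(e\) be the least maximizer of \(v\) on \(\{d,\ldots,K\}\). The condition gives \(v_e>v_j\) for \(z\le j<e\). The collapse of \(\{z+1,\ldots,e\}\) onto \(e\) is nondecreasing and ascends \(v\). Both properties survive if we also send \(z\) to \(d\).

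\emph{Row 3.} If \(R(z)=d\), every arm that precedes \(z\) in \(\sigma_d\) is also sent to \(d\), so ascent gives the condition. Conversely, collapse the segments of \(\sigma_d\) that stop at \(z\) and just before \(z\).

\emph{Row 4.} Put \(\nu=\max_e(B_e-C_e)\). Every assignment has value at least \(\nu\), and an assignment from which the subject deviates has value at most \(\nu\). With ascent, this proves necessity. Conversely, take \(B=v\), \(C_d=v_d-v_z\), and \(C_e=L\) for \(e\ne d\). Then \(V=v\), compliance is optimal everywhere, and \(d\) is also optimal at \(z\). The two ways to break this tie give the two members.

\emph{Row 5.} By symmetry take \(d>z\). Under strictly submodular costs, every selection of maximizers in \eqref{eq:choice} is nondecreasing \citep[Theorem~4]{kaji}. Suppose \(R(z)=d\) and \(z\le j<d\), and put \(e=R(j)\ge j+1\). Submodularity gives \(C_{j,j+1}+C_{j+1,e}\le C_{je}\), with equality if \(e=j+1\). Hence
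\[
v_{j+1}\ge B_e-C_{j+1,e}>B_e-C_{je}=v_j.
\]

Conversely, suppose \(v_z<\cdots<v_d\). For each \(\ell\in\{z,z+1\}\), we generate the collapse of \(\{\ell,\ldots,d\}\) onto \(d\) with values \(v\). Let \(C_{jk}\) be \(\epsilon(j-k)^2\) plus the sum of tolls on the unit steps from \(j\) to \(k\). For \(\ell\le j<d\), the step from \(j\) to \(j+1\) has toll
\[
v_{j+1}-v_j-\epsilon\big[(d-j)^2-(d-j-1)^2\big],
\]
which is positive for small \(\epsilon>0\). Every other step, upward or downward, has toll \(L\). The tolls contribute positive multiples of the submodular functions \(\ind{j\le r<k}\) and \(\ind{k\le r<j}\) of \((j,k)\). The quadratic term makes \(C\) strictly submodular.

Set \(B_j=v_j-1\) for \(\ell\le j<d\), and \(B_j=v_j\) otherwise. Under an assignment \(j\) with \(\ell\le j<d\), arm \(d\) pays exactly \(v_j\), and the arms \(j,\ldots,d-1\) pay \(v_j-1+O(\epsilon)\). Every other arm requires a toll \(L\). Under any other assignment, compliance pays \(v_j\) and every deviation requires a toll \(L\). For small \(\epsilon\), this gives the desired type and values.
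\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
First, \(\{t,s\}\) is closed at \(v\) exactly when no member of \(\Rs(v)\) breaks it. If the pair is closed, the only way to break it is to exchange \(t\) and \(s\), which ascent forbids. If it is not closed, suppose the move \(t\to d\notin\{t,s\}\) is allowed. Richness gives two members with \((R(t),R(s))\) equal to \((d,e)\) and \((t,e)\) for some \(e\). The first breaks the pair when \(e\ne d\), and the second does when \(e=d\).

For part (i), the families in \eqref{eq:union} are rich, so Theorem~\ref{thm:main} applies. A subject with positive weight is a complier and sends a clean report \(m\). Since \(\Rs(V)\subseteq\Rs_m\), no member of \(\Rs(V)\) breaks the pair. She therefore belongs to \(F_{ts}\).

For part (ii), let \(\mathcal M\) be the set of vectors \(m\in\mathbb R^K\) with \(\sum_zm_z=0\) and \(\|m\|_2=1\). Put \(q_z(m)=(1+m_z)/K\), which is positive. Let \(\bar V\) be \(V\) with its mean subtracted from each coordinate. If \(V\) is not constant, the Cauchy--Schwarz inequality shows that the unique optimal report is \(\bar V/\|\bar V\|_2\). This vector has the same weak order as \(V\). If \(V\) is constant, ascent gives \(\Rs(V)=\{I\}\). By regularity and \eqref{eq:union}, a report \(m\) is therefore clean for \(\{t,s\}\) exactly when the pair is closed at \(m\). Apply Theorem~\ref{thm:main} with \(h\) the indicator of these reports. The resulting group lies in \(F_{ts}\) by part (i) and contains all its members with nonconstant \(V\).
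\end{proof}

\section{The pair design and receipt payments}\label{app:design}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Naming \(\{t,s\}\) yields \((1-\lambda)a\cdot V+\lambda(V_t+V_s)/2\). The report is thus optimal exactly when \(\min(V_t,V_s)\ge V_d\) for all \(d\notin\{t,s\}\). Label the pair so that \(V_t\ge V_s\). No arm has a higher value than \(t\), and only \(t\) can have a higher value than \(s\). Lemma~\ref{lem:ascent} gives \(R(t)=t\) and \(R(s)\in\{s,t\}\). The report is therefore clean, and the first paragraph of the proof of Theorem~\ref{thm:main} gives part (i).

For part (ii), compare the optimality condition with \eqref{eq:toptwo}. When the inequality is strict, \(\{t,s\}\) is the only optimal report.

For part (iii), choose for each margin a subject with positive weight and distinct values. By Theorem~\ref{thm:main}, her report is clean for that margin. Any pair for which it is clean must be closed at her \(V\), and in row 1 only her top two assignments form such a pair. Different margins thus require different reports.
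\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pay}]
We use one observation twice. Suppose a subject faces payoffs \(U_d\), \(d\in\K\), and receives an extra \(\beta>0\) for taking an arm that she forecast. Her value is at most \(\max_dU_d+\beta\), with equality exactly when the forecast maximizes \(U\). In that case the forecast arm is her unique best choice.

For part (i), every assignment has positive probability, so an optimal forecast selects a maximizer in \eqref{eq:choice} at each \(z\) and is followed. With unique maximizers, \(f=R\). For a type with \(R(z)=t\), the mean of \(Y_t\) is the observed mean among subjects with that forecast and \(Z=z\). The same holds for \(s\), and the type shares are observed.

For part (ii), Step 1 in the proof of Lemma~\ref{lem:align} still applies, because it uses only linearity of the data law in the population. Suppose \(\delta_t>\bar u\) at \(x\). Then \(B_t-C_{zt}+u_t<V_z\) for every assignment and payment vector, so this subject never takes \(t\). Let \(y'\) be \(y\) with \(y_t\) increased by one. The point masses at \((x,y)\) and \((x,y')\) have the same data law. Step 1 gives
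\[
w(x,y')=w(x,y),\qquad w(x,y')(y_t+1-y_s)=w(x,y)(y_t-y_s).
\]
Hence \(w(x,y)=0\). The argument for \(s\) is the same.

For part (iii), draw \(\theta=(z,e,n)\) from a fixed law with full support on \(\K\times\K\times\{1,2,\ldots\}\). Beforehand, the subject reports a forecast \(f(\theta)\in\K\) for every possible draw. Assign \(z\) and offer
\[
u_d=\bar u(1-2^{-n})\ind{d=e}+\bar u\,2^{-n}\ind{d=f(\theta)}\in[0,\bar u].
\]
By the opening observation, the subject follows her forecast, and each \(f(\theta)\) maximizes
\[
B_d-C_{zd}+\bar u(1-2^{-n})\ind{d=e}.
\]
If \(f(\theta)=t\), optimality gives \(\delta_t\le\bar u(1-2^{-n})<\bar u\). Conversely, if \(\delta_t<\bar u\), then \(t\) is the unique maximizer at \((z,t,n)\) for some \(z\) and all large \(n\). Thus \(\delta_t<\bar u\) exactly when \(t\) is in the range of \(f\), and membership in the group is observed.

For a member, let \(\theta_t(f)\) be the first draw, in a fixed enumeration, with forecast \(t\). The draw is independent of the subject and has positive probability of equaling \(\theta_t(f)\), so
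\[
\E[Y_t\mid f]=\E[Y\mid f,\ \theta=\theta_t(f)].
\]
The same holds for \(s\). Averaging over the forecasts of members identifies the effect.
\end{proof}

\end{document}
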